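\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}_{1}}
\newcommand{\WR}{\mathcal{W}_{1}^{\mathbb{R}}}
\newcommand{\K}{\mathcal{K}_{\gamma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Kac Limit in Quantum Lattices\\ from a Single Positivity Inequality}
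\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field Hamiltonians are meant to describe weak forces of very long range,
and the Kac limit tests whether they do. For lattice fermions with competing
attractions and repulsions, Bru, de Siqueira Pedra and Rodrigues Alves showed
that pressures and equilibrium states approach those of a conventional or a
non-conventional mean-field model, according to which range diverges first,
and that all intermediate pressures occur. We give a short proof of this
theorem for the same general interactions. It rests on the fact that a positive
translation-invariant quadratic form decreases under space averaging. No
spectral theory, Poisson summation or theory of tangent functionals is needed.
The potentials need not be differentiable, and the Fourier transform of an
attractive potential only has to be maximal at the origin. An example shows
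that this condition is sharp. It also shows that attractions and repulsions
acting on the same observable must not be cancelled in the non-conventional
model, which corrects one point of the original formulation.
\end{abstract}

\tableofcontents

\section{Introduction}

Forces in a solid decay with distance. Yet many of the quantum models whose
phase diagrams can be computed let each particle interact equally with all the
others. The two descriptions are connected by the \emph{Kac}, or \emph{van der
Waals}, limit: one first passes to infinite volume and then stretches the range
of the potential while keeping its integral fixed. For general lattice fermion
systems this limit was determined by Bru, de Siqueira Pedra and Rodrigues Alves
\cite{BPA}. Our purpose is to prove their theorem by elementary means.

A special case displays both the statement and the method.\medskip

\noindent\textbf{Notation.} Fermions with spin $\uparrow$ or $\downarrow$ move
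in the box $\Lambda_{L}\doteq\{-L,\dots,L\}^{d}$ with a finite-range kinetic
energy $T_{L}$. The particle number at the site $x$ is $n_{x}$, and
$c_{x}\doteq a_{x,\uparrow}a_{x,\downarrow}$ annihilates a Cooper pair
there.\medskip

\noindent\textbf{Short-range model.} Two even, rapidly decaying potentials
$f_{\pm}$ and two inverse ranges $\gamma_{\pm}\in(0,1)$ define
\[
H_{L}^{\mathrm{SR}}\doteq T_{L}
+\sum_{x,y\in\Lambda_{L}}\gamma_{+}^{d}f_{+}(\gamma_{+}(x-y))\,n_{x}n_{y}
-\sum_{x,y\in\Lambda_{L}}\gamma_{-}^{d}f_{-}(\gamma_{-}(x-y))\,c_{x}^{\ast}c_{y}\ .
\]
We assume that the Fourier transforms satisfy $\hat{f}_{+}\geq0$ and
$\hat{f}_{-}\leq\hat{f}_{-}(0)$, and call $\rP(\gamma_{+},\gamma_{-})$ the
infinite-volume pressure.\medskip

\noindent\textbf{Mean-field models.} Spreading both potentials evenly over the
box gives
\[
H_{L}^{\mathrm{MF}}\doteq T_{L}
+\frac{\hat{f}_{+}(0)}{|\Lambda_{L}|}\sum_{x,y\in\Lambda_{L}}n_{x}n_{y}
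-\frac{\hat{f}_{-}(0)}{|\Lambda_{L}|}\sum_{x,y\in\Lambda_{L}}c_{x}^{\ast}c_{y}\ .
\]
Its pressure $\rP^{\sharp}$, called \emph{conventional}, is given by a
variational problem over translation-invariant states $\rho$. If the repulsive
energy in that problem is replaced with $\hat{f}_{+}(0)\rho(n_{0})^{2}$, one
obtains the \emph{non-conventional} pressure
$\rP^{\flat}\geq\rP^{\sharp}$.\medskip

\noindent\textbf{Kac limit.} The theorem of \cite{BPA} states that
\[
\lim_{\gamma_{+}\to0^{+}}\lim_{\gamma_{-}\to0^{+}}\rP(\gamma_{+},\gamma_{-})=\rP^{\sharp}\ ,
\qquad
\lim_{\gamma_{-}\to0^{+}}\lim_{\gamma_{+}\to0^{+}}\rP(\gamma_{+},\gamma_{-})=\rP^{\flat}\ ,
\]
that the equilibrium states follow the pressures, and that the joint limits
fill exactly the interval $[\rP^{\sharp},\rP^{\flat}]$. We derive all this from
one estimate. Let $e_{\gamma}(\rho)$ be the energy per site of a Kac term with
potential $f$ that couples the translates of an observable $A$. Let $A_{\ell}$
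be the average of these translates over $\Lambda_{\ell}$, and
$\Delta_{A}(\rho)\doteq\lim_{\ell}\rho(A_{\ell}^{\ast}A_{\ell})$. If
$m\leq\hat{f}\leq M$ then, at fixed $\ell$ and uniformly in $\rho$ as
$\gamma\to0^{+}$,
\[
m\big(\rho(A_{\ell}^{\ast}A_{\ell})-\Delta_{A}(\rho)\big)-o(1)
\leq e_{\gamma}(\rho)-\hat{f}(0)\Delta_{A}(\rho)
\leq M\big(\rho(A_{\ell}^{\ast}A_{\ell})-\Delta_{A}(\rho)\big)+o(1)\ .
\]
Large $\ell$ gives the limit of $e_{\gamma}(\rho)$. The choice $m=0$ controls
repulsions. The choice $M=\hat{f}(0)$ controls attractions, because
$\Delta_{A}$ then cancels and leaves an upper bound that is \emph{continuous}
in $\rho$.\medskip

We work in the generality of \cite{BPA}: the kinetic term is any short-range
interaction, and there may be a continuum of long-range terms, each built from
an interaction of possibly infinite range.

The subject goes back to Kac \cite{Kac}. In 1966, Lebowitz and Penrose
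\cite{LP} derived the van der Waals--Maxwell theory by averaging over cells much
smaller than the range of the force, and Lieb \cite{Lieb} extended their result
to quantum particles. Our use of $A_{\ell}$ is a form of their coarse graining.
Gates and Penrose \cite{GP1,GP3} then showed that the validity of that theory
depends on the Fourier transform of the potential, and that oscillating
densities can invalidate it. More recently, Mori \cite{Mori1,Mori2} combined
coarse graining with bounds on Fourier coefficients for classical and quantum
spins. The variational theory of mean-field fermion systems, including the
non-conventional pressure, is due to Bru and de Siqueira Pedra \cite{BP}.

The only earlier proof known to us of the theorem above is that of \cite{BPA}.
It expresses the Kac energy through the joint spectral measure of the
translations in a cyclic representation, applies Poisson summation, and bounds
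the remainder using $2d$ derivatives of $f$. Attractions require a separate
analysis: a reduction to finitely many finite-range terms, approximate
monotonicity in $\gamma$, and a Dini-type lemma. Limits are then identified
through $\Gamma$-regularizations and the description of equilibrium states as
tangent functionals. \textbf{None of these steps is needed here.} The estimate
above follows from convexity (Lemma \ref{lem:pos}), and it lets us pass to the
limit directly in the minimizers. From \cite{BPA} we keep the setting, the
squeeze in Step 2 of Theorem \ref{thm:sharp}, the intermediate value argument
in Theorem \ref{thm:reach} and the idea of Lemma \ref{lem:dec}.

The main results of \cite{BPA}, numbered as on arXiv, correspond to ours as
follows:
\begin{center}
\begin{tabular}{lll}
 & In \cite{BPA} & Here\\ \hline
Bounds on joint limits & Proposition 5.14 & Proposition \ref{prop:bounds}\\
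Conventional limit & Theorem 5.15 & Theorem \ref{thm:sharp}\\
Non-conventional limit & Theorem 5.17 & Theorem \ref{thm:flat}\\
Limits along sequences & Corollaries 5.16, 5.18 & Corollary \ref{cor:seq}\\
Intermediate pressures & Theorem 5.19 & Theorem \ref{thm:reach}\\
General potentials & Proposition 5.21, Theorem 5.22 & Section \ref{sec:general}
\end{tabular}
\end{center}
One point needs care. If an attraction and a repulsion act on the same
observable, the non-conventional model has to retain both. The proofs in
\cite{BPA} do so, but the definitions there cancel one against the other. With
this cancellation, Proposition 5.14 and Theorems 5.17 and 5.22 of \cite{BPA}
have a counterexample. We therefore prove the non-conventional statements
without cancellation. If there is nothing to cancel, the two formulations
coincide. See Remark \ref{rem:jordan}.

Sections \ref{sec:alg}--\ref{sec:mf} fix the setting, state the background
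facts that we quote, and prove the positivity inequality. Section
\ref{sec:main} contains the main results and Section \ref{sec:ex} the
counterexample. Three standard lemmata are proven in Section \ref{sec:app}. No
result of \cite{BPA} is used.

\begin{remark}[Quantum spin systems]\mbox{ }\newline
The anticommutation relations only oblige us to keep track of parity. For
quantum spins, delete the word ``even'' wherever it refers to a state or an
observable.
\end{remark}

\section{Algebraic Setting for Lattice Fermions}\label{sec:alg}

\subsection{The CAR Algebra}

The dimension $d$, a finite spin set $\mathrm{S}$ and the inverse temperature
$\beta\in(0,\infty)$ are fixed throughout. Let $\U$ be the unital
$C^{\ast}$-algebra generated by elements $a_{x,\mathrm{s}}$, $x\in\Z$,
$\mathrm{s}\in\mathrm{S}$, subject to the canonical anticommutation relations.
The letters $\Lambda,X,Y$ stand for non-empty finite subsets of $\Z$, and
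$\U_{\Lambda}$ is the subalgebra generated at the sites of $\Lambda$. Elements
of these subalgebras are \emph{local}. An element or a state is \emph{even} if
it is invariant under the automorphism
$a_{x,\mathrm{s}}\mapsto-a_{x,\mathrm{s}}$. Translations act by
$\alpha_{x}(a_{y,\mathrm{s}})=a_{x+y,\mathrm{s}}$. We write
$|A|^{2}\doteq A^{\ast}A$ and $\Lambda_{L}\doteq\{-L,\dots,L\}^{d}$.

\subsection{Translation-Invariant States}

The set $E_{1}$ of translation-invariant states always carries the
weak$^{\ast}$ topology, in which it is compact and metrizable. Let
$S_{\Lambda}(\rho)$ be the von Neumann entropy of the restriction of a state
$\rho$ to $\U_{\Lambda}$. We quote two standard facts.

\begin{itemize}
\item[(F1)] Every $\rho\in E_{1}$ is even \cite[Lemma 1.8]{BP}. Even states on
the cells of a partition of $\Z$ have a unique product extension to $\U$
\cite[Section 11.1]{AM}.

\item[(F2)] The entropy density
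$s(\rho)\doteq\lim_{L}S_{\Lambda_{L}}(\rho)/|\Lambda_{L}|\in[0,|\mathrm{S}|\ln2]$
exists on $E_{1}$, and is affine and upper semicontinuous
\cite[Lemmata 1.29 and 4.15]{BP}.
\end{itemize}

\section{Short-Range Models}\label{sec:sr}

An \emph{interaction} is a family $\Phi$ of even elements
$\Phi_{X}\in\U_{X}$ with $\Phi_{X+x}=\alpha_{x}(\Phi_{X})$. Those satisfying
\[
\Vert\Phi\Vert\doteq\sum_{X\ni0}\frac{\Vert\Phi_{X}\Vert}{|X|}<\infty
\]
form a separable Banach space $\W$. Its unit sphere is $\mathbb{S}$, and $\WR$
is the real subspace on which all $\Phi_{X}$ are self-adjoint. The local
energies and the energy density of $\Phi\in\W$ are
\[
U_{L}^{\Phi}\doteq\sum_{X\subseteq\Lambda_{L}}\Phi_{X}\ ,\qquad
e_{\Phi}(\rho)\doteq\rho(\fe_{\Phi})\ ,\qquad\text{where}\quad
\fe_{\Phi}\doteq\sum_{X\ni0}\frac{\Phi_{X}}{|X|}\ .
\]
Note that $\Vert\fe_{\Phi}\Vert\leq\Vert\Phi\Vert$. For $\Phi\in\WR$, the free
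energy density and the pressure are
\[
F_{\Phi}\doteq e_{\Phi}-\beta^{-1}s\ ,\qquad\rP_{\Phi}\doteq-\inf F_{\Phi}\ .
\]
Infima of functionals are always taken over $E_{1}$. By (F2), $F_{\Phi}$ is
bounded and lower semicontinuous. Its minimizers, the \emph{equilibrium
states}, form a non-empty set $\mathit{M}_{\Phi}$. Clearly,
$|\rP_{\Phi}-\rP_{\Phi'}|\leq\Vert\Phi-\Phi'\Vert$.

\section{Mean-Field Models}\label{sec:mf}

\subsection{Space Averages}

For $A\in\U$ and $\rho\in E_{1}$, set
\[
A_{L}\doteq\frac{1}{|\Lambda_{L}|}\sum_{x\in\Lambda_{L}}\alpha_{x}(A)\ ,\qquad
\Delta_{A}(\rho)\doteq\lim_{L\to\infty}\rho(|A_{L}|^{2})\ .
\]
The limit exists \cite[Section 1.3]{BP}. It is norm-continuous in $A$, and
$\Delta_{A}(\rho)\geq|\rho(A)|^{2}$ by the Cauchy--Schwarz inequality. A fixed
shift only affects the boundary of a large box, so
\begin{equation}
\lim_{L\to\infty}\Vert\alpha_{z}(A_{L})-A_{L}\Vert=0\quad(z\in\Z)\ ,
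\qquad\text{and hence}\qquad
\Delta_{A_{\ell}}=\Delta_{A}\quad(\ell\in\mathbb{N}_{0})\ .\label{folner}
\end{equation}

A function $j:\Z\to\R$ is \emph{positive definite} if all matrices
$(j(y-x))_{x,y\in\Lambda}$ are positive semidefinite. The next lemma is an
operator version of the classical superstability bound for potentials of
positive type; cf.\ \cite{LPS}.

\begin{lemma}[Positivity inequality]\label{lem:pos}\mbox{ }\newline
If $j\in\ell^{1}(\Z)$ is positive definite then, for all $\rho\in E_{1}$ and
$B\in\U$,
\[
q(B)\doteq\sum_{z\in\Z}j(z)\,\rho(B^{\ast}\alpha_{z}(B))
\ \geq\ \Delta_{B}(\rho)\sum_{z\in\Z}j(z)\ .
\]
\end{lemma}

\begin{proof}
Diagonalizing the matrix $(j(y-x))$ shows that
$\sum_{x,y\in\Lambda_{L}}j(y-x)\alpha_{x}(B)^{\ast}\alpha_{y}(B)$ is a positive
element. Apply $\rho$, divide by $|\Lambda_{L}|$ and let $L\to\infty$ to get
$q(B)\geq0$. The quadratic form $q$ is thus non-negative, and so convex. It is
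also translation-invariant, whence $q(B)\geq q(B_{L})$. By (\ref{folner}) and
dominated convergence, $q(B_{L})\to\Delta_{B}(\rho)\sum_{z}j(z)$.
\end{proof}

\subsection{Pressures and Equilibrium States}

For a finite signed Borel measure $\fa$ on $\mathbb{S}$, define
\[
\Delta_{\fa}(\rho)\doteq\int\Delta_{\fe_{\Psi}}(\rho)\,\fa(\dd\Psi)\ ,\qquad
Q_{\fa}(\rho)\doteq\int|\rho(\fe_{\Psi})|^{2}\,\fa(\dd\Psi)\ .
\]
The functional $\Delta_{\fa}$ is affine, $Q_{\fa}$ is continuous by dominated
convergence, and $Q_{\fa}\leq\Delta_{\fa}$ if $\fa$ is positive.

A \emph{mean-field model} is a triple $\fm=(\Phi,\fa_{+},\fa_{-})$, where
$\Phi\in\WR$ and $\fa_{\pm}$ are finite positive Borel measures on
$\mathbb{S}$. Its conventional and non-conventional free energy densities are
\begin{equation}
F_{\fm}^{\sharp}\doteq F_{\Phi}+\Delta_{\fa_{+}}-\Delta_{\fa_{-}}
\ \geq\
F_{\fm}^{\flat}\doteq F_{\Phi}+Q_{\fa_{+}}-\Delta_{\fa_{-}}\ .\label{free}
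\end{equation}
The pressures are $\rP_{\fm}^{\sharp}\doteq-\inf F_{\fm}^{\sharp}$ and
$\rP_{\fm}^{\flat}\doteq-\inf F_{\fm}^{\flat}$, and the sets of (generalized)
equilibrium states are
\begin{align*}
\mathit{\Omega}_{\fm}^{\sharp}&\doteq\{\omega\in E_{1}:
F_{\fm}^{\sharp}(\rho_{n})\to\inf F_{\fm}^{\sharp}
\text{ for some sequence }\rho_{n}\to\omega\text{ in }E_{1}\}\ ,\\
\mathit{\Omega}_{\fm}^{\flat}&\doteq\{\omega\in E_{1}:
F_{\fm}^{\flat}(\omega)=\inf F_{\fm}^{\flat}\}\ .
\end{align*}
As in \cite{BPA}, the variational principle \cite[Theorem 2.12]{BP} links these
definitions to finite systems:
\[
\rP_{\fm}^{\sharp}=\lim_{L\to\infty}\frac{1}{\beta|\Lambda_{L}|}\ln\mathrm{Trace}\,
\exp\Big(-\beta U_{L}^{\Phi}-\frac{\beta}{|\Lambda_{L}|}
\int|U_{L}^{\Psi}|^{2}\,(\fa_{+}-\fa_{-})(\dd\Psi)\Big)\ .
\]
The case $\fa_{\pm}=0$ gives $\rP_{\Phi}$. This formula serves to interpret the
results and does not enter our proofs.

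\begin{remark}[Overlapping attractions and repulsions]\label{rem:jordan}\mbox{ }\newline
In \cite{BPA} a model is a pair $(\Phi,\fa)$, and (\ref{free}) is defined with
the Jordan decomposition of $\fa=\fa_{+}-\fa_{-}$. This makes no difference for
$F_{\fm}^{\sharp}$, nor for $F_{\fm}^{\flat}$ if $\fa_{+}$ and $\fa_{-}$ are
mutually singular. Otherwise, cancelling their common part $\mathfrak{c}$ adds
$\Delta_{\mathfrak{c}}-Q_{\mathfrak{c}}\geq0$ to $F_{\fm}^{\flat}$. The
functional that arises in the proof of \cite[Proposition 5.14]{BPA} is the
uncancelled one. Section \ref{sec:ex} shows that the cancelled one can give the
wrong limit.
\end{remark}

\section{From Short-Range to Mean-Field Models}\label{sec:main}

\subsection{Kac Interactions}\label{sec:kac}

Fix $\varepsilon>0$. Let $\fK$ be the separable Banach space of continuous even
functions $f:\R^{d}\to\R$ with $f(x)=o(|x|^{-d-\varepsilon})$ at infinity,
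normed by $\Vert f\Vert\doteq\sup_{x}(1+|x|)^{d+\varepsilon}|f(x)|$. For
$\gamma\in(0,1)$ we write
\[
f_{\gamma}(x)\doteq\gamma^{d}f(\gamma x)\ ,\qquad
\hat{f}(k)\doteq\int f(x)\mathrm{e}^{-ik\cdot x}\dd x\in\R\ .
\]
By Lemma \ref{lem:riemann}, there is a constant $C=C(d,\varepsilon)$ such that
\begin{equation}
\int|f(x)|\dd x\leq C\Vert f\Vert\ ,\qquad
\sum_{z\in\Z}|f_{\gamma}(z)|\leq C\Vert f\Vert\ .\label{C}
\end{equation}

\begin{defn}[Kac interactions]\label{def:kac}\mbox{ }\newline
For $\Psi\in\W$, $f\in\fK$ and $\gamma\in(0,1)$, let
\[
\K(\Psi,f)_{\Lambda}\doteq\sum_{X\cup Y=\Lambda}w_{\gamma}(X,Y)\Psi_{X}^{\ast}\Psi_{Y}\ ,
\qquad
w_{\gamma}(X,Y)\doteq\frac{|X\cup Y|}{|X|+|Y|}
\sum_{x\in X,\,y\in Y}\frac{f_{\gamma}(y-x)}{|X||Y|}\ .
\]
A \emph{Kac measure} is a finite positive Borel measure $\fb$ on
$\mathbb{S}\times\fK$ with $\int\Vert f\Vert\,\dd\fb<\infty$. It defines an
interaction and a measure on $\mathbb{S}$ by
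\[
\Phi^{\fb,\gamma}\doteq\int\K(\Psi,f)\,\dd\fb\ ,\qquad
\fa_{\fb}(\mathcal{A})\doteq\int_{\mathcal{A}\times\fK}\hat{f}(0)\,\dd\fb\ .
\]
We call $\fb$ \emph{repulsive} if $\hat{f}\geq0$, and \emph{attractive} if
$\hat{f}\leq\hat{f}(0)$, for $\fb$-almost all $(\Psi,f)$.
\end{defn}

In both cases $\fa_{\fb}$ is positive, since $\hat{f}$ vanishes at infinity.
The formulae are those of \cite[Definitions 5.1 and 5.2]{BPA}, but the
hypotheses are weaker. There, $f$ ranges over a bounded subset
$\mathbb{D}_{\varepsilon}$ of $\fK$, made of $C^{2d}$ functions whose
derivatives up to order $2d$ are uniformly bounded in $L^{1}$. (Given two
exponents $\varepsilon$, take the smaller one.) Both kinds of potentials have
$\hat{f}\geq0$ in \cite{BPA}. The attractive ones also satisfy
$\hat{f}(k)\leq\hat{f}(\gamma k)$ for all $\gamma\in(0,1)$, which gives
$\hat{f}\leq\hat{f}(0)$ as $\gamma\to0^{+}$.

To see that the definition makes sense, let $g(X,Y)$ be invariant under joint
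translations of $X$ and $Y$. Then
\begin{equation}
\sum_{X\cup Y\ni0}\frac{g(X,Y)}{|X\cup Y|}
=\sum_{X\ni0}\sum_{Y\ni0}\frac{1}{|X||Y|}\sum_{z\in\Z}g(X,Y+z)\label{orbit}
\end{equation}
if $g\geq0$ or the sums converge absolutely, because each side gives total
weight one to every translation class of pairs. Taking
$g=|w_{\gamma}(X,Y)|\,\Vert\Psi_{X}\Vert\Vert\Psi_{Y}\Vert$ yields
\begin{equation}
\Vert\K(\Psi,f)\Vert\leq\Vert\Psi\Vert^{2}\sum_{z\in\Z}|f_{\gamma}(z)|\ .\label{norm}
\end{equation}
As $w_{\gamma}$ is real and symmetric, $\K(\Psi,f)\in\WR$. The same bound holds
for the real-trilinear map in which the two factors $\Psi$ and the sequence
$(f_{\gamma}(z))_{z}\in\ell^{1}(\Z)$ vary independently. This sequence is
continuous in $f$, by (\ref{C}), and in $\gamma$, by dominated convergence.
Hence $\Phi^{\fb,\gamma}$ exists as a Bochner integral in $\WR$ and is
continuous in $\gamma\in(0,1)$.

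\subsection{Kac Limit of Energy Densities}

\begin{theorem}[Two-sided bound on the Kac energy]\label{thm:energy}\mbox{ }\newline
For each $\ell\in\mathbb{N}_{0}$ there are Borel functions $r_{\gamma,\ell}$ on
$\mathbb{S}\times\fK$, with $0\leq r_{\gamma,\ell}\leq2C\Vert f\Vert$ and
$r_{\gamma,\ell}\to0$ pointwise as $\gamma\to0^{+}$, such that the following
holds. Let $(\Psi,f)\in\mathbb{S}\times\fK$ with $m\leq\hat{f}\leq M$, let
$\rho\in E_{1}$, and put $A\doteq\fe_{\Psi}$ and
$V_{\ell}\doteq\rho(|A_{\ell}|^{2})-\Delta_{A}(\rho)$. Then
\[
mV_{\ell}-r_{\gamma,\ell}
\ \leq\ e_{\K(\Psi,f)}(\rho)-\hat{f}(0)\Delta_{A}(\rho)
\ \leq\ MV_{\ell}+r_{\gamma,\ell}\ .
\]
\end{theorem}

\begin{proof}
Average the potential over unit cells and the observable over
$\Lambda_{\ell}$:
\[
j(z)\doteq\int_{[0,1)^{d}}\int_{[0,1)^{d}}f_{\gamma}(z+v-u)\,\dd u\,\dd v\ ,\qquad
\tilde{e}\doteq\sum_{z\in\Z}j(z)\,\rho(A_{\ell}^{\ast}\alpha_{z}(A_{\ell}))\ .
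\]

\noindent\underline{Step 1:} We show that $\tilde{e}$ obeys the bounds with no
error. Clearly $\sum_{z}j(z)=\hat{f}(0)$. Given a finitely supported family
$(\lambda_{x})_{x\in\Z}$, let $\varphi$ be equal to $\lambda_{x}$ on
$x+[0,1)^{d}$. By Plancherel's identity,
\[
\sum_{x,y}\overline{\lambda_{x}}\lambda_{y}\,j(y-x)
=\iint\overline{\varphi(u)}\varphi(v)f_{\gamma}(v-u)\,\dd u\,\dd v
=\int\hat{f}(k/\gamma)|\hat{\varphi}(k)|^{2}\frac{\dd k}{(2\pi)^{d}}
\]
lies between $m\sum|\lambda_{x}|^{2}$ and $M\sum|\lambda_{x}|^{2}$. So
$j-m\delta_{0}$ and $M\delta_{0}-j$ are positive definite. Apply Lemma
\ref{lem:pos} to both, with $B=A_{\ell}$. Since $\Delta_{A_{\ell}}=\Delta_{A}$,
the result is
\[
mV_{\ell}\leq\tilde{e}-\hat{f}(0)\Delta_{A}(\rho)\leq MV_{\ell}\ .
\]

\noindent\underline{Step 2:} We compare $\tilde{e}$ with the Kac energy. By
(\ref{orbit}),
\begin{equation}
e_{\K(\Psi,f)}(\rho)=\sum_{X\ni0}\sum_{Y\ni0}\frac{1}{|X||Y|}
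\sum_{z\in\Z}w_{\gamma}(X,Y+z)\,\rho(\Psi_{X}^{\ast}\alpha_{z}(\Psi_{Y}))\ .\label{kacenergy}
\end{equation}
Expanding $A_{\ell}$ gives the same expression for $\tilde{e}$, with
$w_{\gamma}(X,Y+z)$ replaced by
$j_{\ell}(z)\doteq|\Lambda_{\ell}|^{-2}\sum_{x,y\in\Lambda_{\ell}}j(z+x-y)$.
The two energies thus differ by at most
\[
r_{\gamma,\ell}\doteq\sum_{X\ni0}\sum_{Y\ni0}
\frac{\Vert\Psi_{X}\Vert\Vert\Psi_{Y}\Vert}{|X||Y|}
\sum_{z\in\Z}|w_{\gamma}(X,Y+z)-j_{\ell}(z)|\ ,
\]
a countable sum of continuous functions of $(\Psi,f)$. The outer weights add up
to one, and the inner sum is at most $2C\Vert f\Vert$ by (\ref{C}). It remains
to see that the inner sum tends to zero for fixed $X,Y$. The finitely many $z$
for which $Y+z$ meets $X$ contribute $O(\gamma^{d})$. For all other $z$, both
$w_{\gamma}(X,Y+z)$ and $j_{\ell}(z)$ are averages of values
$f_{\gamma}(z+u)$ with $|u|\leq R$, where $R$ depends only on $d,X,Y,\ell$.
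Their total contribution tends to zero by Lemma \ref{lem:riemann}.
\end{proof}

\begin{corollary}[Energy densities of Kac measures]\label{cor:energy}\mbox{ }\newline
Let $\fb$ be a Kac measure and $e_{\gamma}\doteq e_{\Phi^{\fb,\gamma}}$.\newline
\emph{(i)} $e_{\gamma}\to\Delta_{\fa_{\fb}}$ pointwise on $E_{1}$ as
$\gamma\to0^{+}$.\newline
\emph{(ii)} If $\fb$ is repulsive, there are numbers $\eta_{\gamma}\to0$ such
that $e_{\gamma}\geq\Delta_{\fa_{\fb}}-\eta_{\gamma}$ on $E_{1}$.\newline
\emph{(iii)} If $\fb$ is attractive, $\gamma_{n}\to0^{+}$ and
$\rho_{n}\to\rho$, then
$\limsup_{n}e_{\gamma_{n}}(\rho_{n})\leq\Delta_{\fa_{\fb}}(\rho)$.
\end{corollary}

\begin{proof}
Integrate Theorem \ref{thm:energy} against $\fb$. All integrands are bounded by
a constant times $\Vert f\Vert$, so limits pass under the integral. In
particular, $\int r_{\gamma,\ell}\,\dd\fb\to0$ for each $\ell$. For (i), take
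$M=-m=C\Vert f\Vert$, let $\gamma\to0^{+}$ and then $\ell\to\infty$. For (ii),
take $m=0$ and $\ell=0$. For (iii), take $M=\hat{f}(0)$, which gives
\[
e_{\gamma_{n}}(\rho_{n})\leq\int\hat{f}(0)\,\rho_{n}(|(\fe_{\Psi})_{\ell}|^{2})\,\dd\fb
+\int r_{\gamma_{n},\ell}\,\dd\fb\ ,
\]
let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Thermodynamics in the Kac Limit -- Mixed Case}\label{sec:mixed}

Fix $\Phi\in\WR$, a repulsive Kac measure $\fb_{+}$ and an attractive Kac
measure $\fb_{-}$. Either measure may be zero. Put
\[
\fa_{\pm}\doteq\fa_{\fb_{\pm}}\ ,\qquad\fm\doteq(\Phi,\fa_{+},\fa_{-})\ ,\qquad
e_{\gamma}^{\pm}\doteq e_{\Phi^{\fb_{\pm},\gamma}}\ .
\]
The short-range interaction
$\Phi+\Phi^{\fb_{+},\gamma_{+}}-\Phi^{\fb_{-},\gamma_{-}}$ has free energy
density and pressure
\[
F_{\gamma_{+},\gamma_{-}}\doteq F_{\Phi}+e_{\gamma_{+}}^{+}-e_{\gamma_{-}}^{-}\ ,\qquad
\rP(\gamma_{+},\gamma_{-})\doteq-\inf F_{\gamma_{+},\gamma_{-}}\ .
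\]
For each $(\gamma_{+},\gamma_{-})\in(0,1)^{2}$, let
$\omega_{\gamma_{+},\gamma_{-}}$ be \emph{any} of its equilibrium states.

For a family of bounded functionals $G_{\gamma}$ on $E_{1}$, indexed by $(0,1)$
or $(0,1)^{2}$, and a bounded functional $G$, write $G_{\gamma}\succeq G$ if
\[
\liminf_{n\to\infty}G_{\gamma_{n}}(\rho_{n})\geq G(\rho)\qquad
\text{whenever }\gamma_{n}\to0\text{ and }\rho_{n}\to\rho\ .
\]
Such relations can be added, and $G\succeq G$ if $G$ is lower semicontinuous.
Since $Q_{\fa_{+}}$ is continuous and lies below $\Delta_{\fa_{+}}$, Corollary
\ref{cor:energy} gives
\begin{equation}
e_{\gamma}^{+}\succeq Q_{\fa_{+}}\ ,\qquad
-e_{\gamma}^{-}\succeq-\Delta_{\fa_{-}}\ ,\qquad
e_{\gamma}^{\pm}\to\Delta_{\fa_{\pm}}\ \text{pointwise}.\label{three}
\end{equation}
We combine (\ref{three}) with Lemma \ref{lem:min}. It says that if
$G_{\gamma}\succeq G$ and $G_{\gamma}\to H$ pointwise, then the minima of
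$G_{\gamma}$ accumulate in $[\inf G,\inf H]$, and that if this interval is a
point, the minimizers accumulate only at minimizers of $G$.

\begin{proposition}[Bounds on joint limits]\label{prop:bounds}\mbox{ }\newline
For all sequences $\gamma_{+,n},\gamma_{-,n}\to0^{+}$,
\[
\rP_{\fm}^{\sharp}\leq\liminf_{n\to\infty}\rP(\gamma_{+,n},\gamma_{-,n})
\leq\limsup_{n\to\infty}\rP(\gamma_{+,n},\gamma_{-,n})\leq\rP_{\fm}^{\flat}\ .
\]
\end{proposition}

\begin{proof}
By (\ref{three}), Lemma \ref{lem:min} applies to $F_{\gamma_{+},\gamma_{-}}$
with $G=F_{\fm}^{\flat}$ and $H=F_{\fm}^{\sharp}$.
\end{proof}

The lower bound is reached if the attractive range diverges first.

\begin{theorem}[Conventional limit]\label{thm:sharp}\mbox{ }\newline
\emph{(i)} Pressures:
\[
\lim_{\gamma_{+}\to0^{+}}\lim_{\gamma_{-}\to0^{+}}\rP(\gamma_{+},\gamma_{-})=\rP_{\fm}^{\sharp}\ .
\]
\emph{(ii)} Equilibrium states: For each $\gamma_{+}$, let
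$\omega_{\gamma_{+}}$ be an accumulation point of
$\omega_{\gamma_{+},\gamma_{-}}$ as $\gamma_{-}\to0^{+}$. Then every
accumulation point of $\omega_{\gamma_{+}}$ as $\gamma_{+}\to0^{+}$ lies in
$\mathit{\Omega}_{\fm}^{\sharp}$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Fix $\gamma_{+}$ and let $\gamma_{-}\to0^{+}$. By
(\ref{three}), Lemma \ref{lem:min} applies with
\[
G=H=F_{\gamma_{+}}^{\sharp}\doteq F_{\Phi}+e_{\gamma_{+}}^{+}-\Delta_{\fa_{-}}\ .
\]
So the inner limit equals $-\inf F_{\gamma_{+}}^{\sharp}$, and
$\omega_{\gamma_{+}}$ minimizes $F_{\gamma_{+}}^{\sharp}$.\smallskip

\noindent\underline{Step 2:} By Corollary \ref{cor:energy} (ii), for every
$\rho\in E_{1}$,
\[
\inf F_{\fm}^{\sharp}\leq F_{\fm}^{\sharp}(\omega_{\gamma_{+}})
\leq\inf F_{\gamma_{+}}^{\sharp}+\eta_{\gamma_{+}}
\leq F_{\gamma_{+}}^{\sharp}(\rho)+\eta_{\gamma_{+}}\ .
\]
The right-hand side tends to $F_{\fm}^{\sharp}(\rho)$ as $\gamma_{+}\to0^{+}$.
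Hence both $\inf F_{\gamma_{+}}^{\sharp}$ and
$F_{\fm}^{\sharp}(\omega_{\gamma_{+}})$ tend to $\inf F_{\fm}^{\sharp}$. The
first limit is (i). The second gives (ii), by the definition of
$\mathit{\Omega}_{\fm}^{\sharp}$.
\end{proof}

The opposite order leads to the upper bound.

\begin{theorem}[Non-conventional limit]\label{thm:flat}\mbox{ }\newline
\emph{(i)} Pressures:
\[
\lim_{\gamma_{-}\to0^{+}}\lim_{\gamma_{+}\to0^{+}}\rP(\gamma_{+},\gamma_{-})=\rP_{\fm}^{\flat}\ .
\]
\emph{(ii)} Equilibrium states: For each $\gamma_{-}$, let
$\omega_{\gamma_{-}}$ be an accumulation point of
$\omega_{\gamma_{+},\gamma_{-}}$ as $\gamma_{+}\to0^{+}$. Then every
accumulation point of $\omega_{\gamma_{-}}$ as $\gamma_{-}\to0^{+}$ lies in
$\mathit{\Omega}_{\fm}^{\flat}$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Fix $\gamma_{-}$ and let $\gamma_{+}\to0^{+}$. By
(\ref{three}), Lemma \ref{lem:min} applies with
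\[
G=F_{\gamma_{-}}^{\flat}\doteq F_{\Phi}-e_{\gamma_{-}}^{-}+Q_{\fa_{+}}\ ,\qquad
H=F_{\Phi}-e_{\gamma_{-}}^{-}+\Delta_{\fa_{+}}\ .
\]
These two functionals have the same infimum, by Lemma \ref{lem:product} for the
interaction $\Phi-\Phi^{\fb_{-},\gamma_{-}}$. So the inner limit equals
$-\inf F_{\gamma_{-}}^{\flat}$, and $\omega_{\gamma_{-}}$ minimizes
$F_{\gamma_{-}}^{\flat}$.\smallskip

\noindent\underline{Step 2:} By (\ref{three}) again, Lemma \ref{lem:min}
applies to the family $F_{\gamma_{-}}^{\flat}$ with $G=H=F_{\fm}^{\flat}$. This
gives (i) and (ii).
\end{proof}

\begin{corollary}[Limits along sequences]\label{cor:seq}\mbox{ }\newline
There are sequences $\gamma_{\pm,n}\to0^{+}$ such that
$\rP(\gamma_{+,n},\gamma_{-,n})\to\rP_{\fm}^{\sharp}$ and
$\omega_{\gamma_{+,n},\gamma_{-,n}}$ converges to a state of
$\mathit{\Omega}_{\fm}^{\sharp}$. The same holds with $\flat$ in place of
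$\sharp$.
\end{corollary}

\begin{proof}
Fix a metric on $E_{1}$. In Theorem \ref{thm:sharp}, choose
$\gamma_{+,n}\to0^{+}$ such that $\omega_{\gamma_{+,n}}$ converges. Then choose
$\gamma_{-,n}<1/n$ such that $\omega_{\gamma_{+,n},\gamma_{-,n}}$ is within
$1/n$ of $\omega_{\gamma_{+,n}}$ and the pressure is within $1/n$ of its inner
limit. For $\flat$, exchange $+$ and $-$ and use Theorem \ref{thm:flat}.
\end{proof}

\begin{theorem}[Intermediate pressures]\label{thm:reach}\mbox{ }\newline
For every $\mathrm{p}\in[\rP_{\fm}^{\sharp},\rP_{\fm}^{\flat}]$ there are
sequences $\gamma_{\pm,n}\to0^{+}$ such that
$\rP(\gamma_{+,n},\gamma_{-,n})\to\mathrm{p}$.
\end{theorem}

\begin{proof}
The function $\rP(\cdot,\cdot)$ is continuous, by Sections \ref{sec:sr} and
\ref{sec:kac}. It maps the square $(0,1/n)^{2}$ onto an interval, whose closure
contains $\rP_{\fm}^{\sharp}$ and $\rP_{\fm}^{\flat}$ by Corollary
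\ref{cor:seq}. So some point of this square has pressure within $1/n$ of
$\mathrm{p}$.
\end{proof}

By Remark \ref{rem:jordan}, cancellation can only shorten the interval
$[\rP_{\fm}^{\sharp},\rP_{\fm}^{\flat}]$. Theorem \ref{thm:reach}, like Theorem
\ref{thm:sharp}, therefore holds under either convention.

\subsection{Thermodynamics in the Kac Limit -- General Potentials}\label{sec:general}

Let $\fb$ be a finite signed Borel measure on
$\mathbb{S}\times\mathbb{D}_{\varepsilon}$, with no sign condition on Fourier
transforms. Define $\Phi^{\fb,\gamma}$ and $\fa_{\fb}$ by linearity.

\begin{lemma}[Splitting into a repulsion and an attraction]\label{lem:dec}\mbox{ }\newline
There are a repulsive Kac measure $\fb_{+}$ and an attractive one $\fb_{-}$
such that $\fa_{\fb}=\fa_{\fb_{+}}-\fa_{\fb_{-}}$ and
$\Phi^{\fb,\gamma}=\Phi^{\fb_{+},\gamma}-\Phi^{\fb_{-},\gamma}$ for all
$\gamma\in(0,1)$.
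\end{lemma}

\begin{proof}
Let $c$ bound the $L^{1}$ norm of $\prod_{i}(1-\partial_{i}^{2})f$ for all
$f\in\mathbb{D}_{\varepsilon}$, and put
$\xi(x)\doteq c\prod_{i}\frac{1}{2}\mathrm{e}^{-|x_{i}|}$. Then $\xi\in\fK$ and
\[
|\hat{f}(k)|\leq c\prod_{i=1}^{d}(1+k_{i}^{2})^{-1}=\hat{\xi}(k)\leq\hat{\xi}(0)\ .
\]
With $\sigma\doteq\dd\fb/\dd|\fb|\in\{-1,1\}$, take for $\fb_{+}$ and $\fb_{-}$
the images of $|\fb|$ under $(\Psi,f)\mapsto(\Psi,\xi+\sigma f)$ and
$(\Psi,f)\mapsto(\Psi,\xi)$.
\end{proof}

All of Section \ref{sec:mixed} applies to any such splitting, and
$\rP_{\Phi+\Phi^{\fb,\gamma}}=\rP(\gamma,\gamma)$. The next theorem, stated in
the notation of that section, covers in particular this limit along the
diagonal.

\begin{theorem}[Coinciding pressures]\label{thm:equal}\mbox{ }\newline
Assume that $\rP_{\fm}^{\sharp}=\rP_{\fm}^{\flat}$, and let
$(\gamma_{+},\gamma_{-})\to(0,0)$ in any manner.\newline
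\emph{(i)} Pressures: $\rP(\gamma_{+},\gamma_{-})$ tends to this common
value.\newline
\emph{(ii)} Equilibrium states: Every accumulation point of
$\omega_{\gamma_{+},\gamma_{-}}$ lies in $\mathit{\Omega}_{\fm}^{\flat}$. If the
two pressures coincide for all $\Phi\in\WR$, at fixed $\fa_{\pm}$, then
$\mathit{\Omega}_{\fm}^{\flat}=\mathit{\Omega}_{\fm}^{\sharp}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:min}, applied as in Proposition \ref{prop:bounds}, gives
everything except the last equality.

Lemma \ref{lem:pos} with $j=\delta_{0}$ shows that
$\rho(|A_{\ell}|^{2})\geq\Delta_{A}(\rho)$. Thus $\Delta_{\fa_{-}}$ is the
infimum over $\ell$ of the continuous functionals
$\rho\mapsto\int\rho(|(\fe_{\Psi})_{\ell}|^{2})\,\dd\fa_{-}$, and
$F_{\fm}^{\flat}$ is lower semicontinuous. Since
$F_{\fm}^{\flat}\leq F_{\fm}^{\sharp}$ and the infima agree,
$\mathit{\Omega}_{\fm}^{\sharp}\subseteq\mathit{\Omega}_{\fm}^{\flat}$.

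Suppose that
$\omega\in\mathit{\Omega}_{\fm}^{\flat}\setminus\mathit{\Omega}_{\fm}^{\sharp}$.
The set $\mathit{\Omega}_{\fm}^{\sharp}$ is closed, by a diagonal argument, and
convex, because $F_{\fm}^{\sharp}$ is affine. So there is a self-adjoint $B$
with $\omega(B)<\min\{\rho(B):\rho\in\mathit{\Omega}_{\fm}^{\sharp}\}$. By
density and (F1), we can take $B$ local and even. Its translates then form an
interaction $\Theta\in\WR$ with $e_{\Theta}(\rho)=\rho(B)$. For $t>0$, equality
of the pressures at $\Phi+t\Theta$ provides $\rho_{t}\in E_{1}$ such that
\[
F_{\fm}^{\sharp}(\rho_{t})+t\rho_{t}(B)
\leq F_{\fm}^{\flat}(\omega)+t\omega(B)+t^{2}
=\inf F_{\fm}^{\sharp}+t\omega(B)+t^{2}\ .
\]
Hence $\rho_{t}(B)\leq\omega(B)+t$, and
$F_{\fm}^{\sharp}(\rho_{t})\to\inf F_{\fm}^{\sharp}$ as $t\to0^{+}$. An
accumulation point of $\rho_{t}$ thus lies in $\mathit{\Omega}_{\fm}^{\sharp}$
and contradicts the choice of $B$.
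\end{proof}

The two pressures coincide for all $\Phi$ if $\fb_{+}=0$, trivially, and if
$\fb_{-}=0$, by Lemma \ref{lem:product}. So Theorem \ref{thm:equal} includes
the purely repulsive and purely attractive cases
\cite[Theorems 5.9 and 5.13]{BPA}.

\section{Illustration: Cooper-Pair Hopping}\label{sec:ex}

This section is not needed for the proofs above. It shows that their hypotheses
cannot be dropped, by means of oscillating states in the spirit of \cite{GP3}.
Let $\mathrm{S}=\{\uparrow,\downarrow\}$ and $\Phi=0$. Define
$\Psi\in\mathbb{S}$ by $\Psi_{\{x\}}\doteq c_{x}=a_{x,\uparrow}a_{x,\downarrow}$
and $\Psi_{X}\doteq0$ for $|X|>1$. For $f\in\fK$, let $\rP^{\sharp}(f)$ be the
conventional pressure for $\fa_{+}-\fa_{-}=\hat{f}(0)\delta_{\Psi}$.

\begin{proposition}[Energy gain of spiral states]\label{prop:ex}\mbox{ }\newline
For every $f\in\fK$,
\[
\liminf_{\gamma\to0^{+}}\rP_{\K(\Psi,f)}\geq-\tfrac{1}{4}\inf_{k}\hat{f}(k)\ ,
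\qquad
\rP^{\sharp}(f)\leq\beta^{-1}\ln4-\tfrac{1}{4}\min\{0,\hat{f}(0)\}\ .
\]
\end{proposition}

\begin{proof}
Fix $k\in\R^{d}$. At the site $x$, take the even state given by the vector
$2^{-1/2}(1+\mathrm{e}^{i(\gamma k\cdot x+\vartheta)}c_{x}^{\ast})|0\rangle$.
Form the product state and average it over $\vartheta\in[0,2\pi)$. The result
$\rho$ lies in $E_{1}$, with $\rho(c_{0}^{\ast}c_{0})=1/2$ and
$\rho(c_{0}^{\ast}c_{z})=\mathrm{e}^{i\gamma k\cdot z}/4$ for $z\neq0$. By
(\ref{kacenergy}), its energy density is the Riemann sum
$\frac{1}{4}\sum_{z}f_{\gamma}(z)\mathrm{e}^{i\gamma k\cdot z}$, which tends to
$\hat{f}(k)/4$. As $s\geq0$, the first bound follows.

The $c_{x}$ are lowering operators of commuting spins of size at most $1/2$.
Hence $\Vert\sum_{x\in\Lambda}c_{x}\Vert\leq(|\Lambda|+1)/2$ and
$0\leq\Delta_{c_{0}}\leq1/4$. Together with $s\leq\ln4$, this gives the second
bound.
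\end{proof}

If $\inf\hat{f}<\min\{0,\hat{f}(0)\}$, the Kac pressures therefore stay away
from the mean-field pressure for large $\beta$. In every other case, either
$\delta_{(\Psi,f)}$ is repulsive or $\delta_{(\Psi,-f)}$ is attractive, and
Theorem \ref{thm:equal} applies. For a single potential, the Fourier conditions
of Definition \ref{def:kac} are thus \textbf{sharp}.

Now take the Gaussians $\hat{f}_{+}(k)=\mathrm{e}^{-2|k|^{2}}$ and
$\hat{f}_{-}(k)=\mathrm{e}^{-|k|^{2}}$, with $\fb_{\pm}=\delta_{(\Psi,f_{\pm})}$
and $\beta>16\ln4$. After normalization, these data satisfy all hypotheses of
\cite{BPA}. Here $\fa_{+}=\fa_{-}=\delta_{\Psi}$, so cancellation leaves the
zero model, both of whose pressures equal $\beta^{-1}\ln4<1/16$. But
$f\doteq f_{+}-f_{-}$ has $\inf\hat{f}=-1/4$, and Propositions
\ref{prop:bounds} and \ref{prop:ex} give
\[
\rP_{\fm}^{\flat}\geq\liminf_{\gamma\to0^{+}}\rP(\gamma,\gamma)
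=\liminf_{\gamma\to0^{+}}\rP_{\K(\Psi,f)}\geq\frac{1}{16}\ .
\]
The upper bound of Proposition \ref{prop:bounds} and Theorem \ref{thm:flat} (i)
would hence fail for the cancelled model. The single potential $f$ also
contradicts \cite[Theorem 5.22 (i)]{BPA} as it is worded. Theorem
\ref{thm:equal}, in which $\rP^{\flat}$ is computed from a splitting of $\fb$,
is its corrected form.

\section{Appendix}\label{sec:app}

The three lemmata below are standard. The first expresses that upper and lower
Riemann sums of $f$ have the same limit.

\begin{lemma}[Riemann sums]\label{lem:riemann}\mbox{ }\newline
The bounds (\ref{C}) hold. Moreover, for all $f\in\fK$ and $R\geq0$,
\[
\lim_{\gamma\to0^{+}}\sum_{z\in\Z}\ \sup_{|u|,|v|\leq R}
|f_{\gamma}(z+u)-f_{\gamma}(z+v)|=0\ .
\]
\end{lemma}

\begin{proof}
Write the sums as integrals, using
$\gamma^{d}\sum_{z}g(z)=\int g(\lfloor x/\gamma\rfloor)\dd x$ with integer parts
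taken coordinatewise. For $|u|\leq R$, the point
$x'\doteq\gamma(\lfloor x/\gamma\rfloor+u)$ is within $\gamma(R+\sqrt{d})$ of
$x$. So $f(x')\to f(x)$ uniformly in $u$, and
\[
|f(x')|\leq\Vert f\Vert\,(1+R+\sqrt{d})^{d+\varepsilon}(1+|x|)^{-d-\varepsilon}\ .
\]
The case $R=0$ gives (\ref{C}), and dominated convergence gives the limit.
\end{proof}

The second is the basic compactness argument of De Giorgi's
$\Gamma$-convergence; cf.\ \cite{DM}.

\begin{lemma}[Limits of minimizers]\label{lem:min}\mbox{ }\newline
Suppose that $G_{\gamma}\succeq G$, that $G_{\gamma}\to H$ pointwise as
$\gamma\to0$, and that $\omega_{\gamma}$ minimizes $G_{\gamma}$. Then
\[
\inf G\leq\liminf_{\gamma\to0}\,\min G_{\gamma}
\leq\limsup_{\gamma\to0}\,\min G_{\gamma}\leq\inf H\ .
\]
If $\inf G=\inf H$, every accumulation point of $\omega_{\gamma}$ as
$\gamma\to0$ minimizes $G$.
\end{lemma}

\begin{proof}
If $\gamma_{n}\to0$ and $\omega_{\gamma_{n}}\to\omega$ then, for all
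$\rho\in E_{1}$,
\[
G(\omega)\leq\liminf_{n}G_{\gamma_{n}}(\omega_{\gamma_{n}})
\leq\limsup_{n}G_{\gamma_{n}}(\omega_{\gamma_{n}})
\leq\lim_{n}G_{\gamma_{n}}(\rho)=H(\rho)\ .
\]
By compactness, every sequence $\gamma_{n}\to0$ has a subsequence of this kind.
Both claims follow.
\end{proof}

The third is contained in \cite[Theorem 2.25]{BP}. Its proof is the classical
approximation of an invariant state by averaged product states; cf.\
\cite{Israel}.

\begin{lemma}[Removing fluctuations of space averages]\label{lem:product}\mbox{ }\newline
For all $\Phi\in\WR$ and finite positive Borel measures $\fa$ on $\mathbb{S}$,
\[
\inf(F_{\Phi}+\Delta_{\fa})=\inf(F_{\Phi}+Q_{\fa})\ .
\]
\end{lemma}

\begin{proof}
Since $\Delta_{\fa}\geq Q_{\fa}$, only ``$\leq$'' needs proof. Fix
$\rho\in E_{1}$ and tile $\Z$ with the cubes $\Lambda_{n}+(2n+1)y$, $y\in\Z$.
By (F1), the restrictions of $\rho$ to the tiles have a product $\varrho_{n}$.
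It is periodic, so
\[
\rho_{n}\doteq\frac{1}{|\Lambda_{n}|}\sum_{x\in\Lambda_{n}}\varrho_{n}\circ\alpha_{x}\in E_{1}\ .
\]
If $A\in\U_{\Lambda_{r}}$ then $\varrho_{n}(\alpha_{x}(A))=\rho(A)$ for all
$x\in\Lambda_{n-r}$. Thus $\rho_{n}\to\rho$.

The von Neumann entropy is non-negative, concave, and additive on product
states. Counting the complete tiles in a large box, we find
$s(\rho_{n})\geq S_{\Lambda_{n}}(\rho)/|\Lambda_{n}|$. Thus
$\liminf_{n}s(\rho_{n})\geq s(\rho)$.

Let $A$ be local and even, and fix $n$. In the state
$\varrho_{n}\circ\alpha_{x}$, sufficiently distant translates of $A$ are
uncorrelated, so the variance of $A_{L}$ is $O(|\Lambda_{L}|^{-1})$. By
periodicity, the mean of $A_{L}$ tends to $\rho_{n}(A)$, whatever $x$ is. Hence
$\Delta_{A}(\rho_{n})=|\rho_{n}(A)|^{2}$. By continuity this extends to all even
$A$, so $\Delta_{\fa}(\rho_{n})=Q_{\fa}(\rho_{n})$.

As $e_{\Phi}$ and $Q_{\fa}$ are continuous, we conclude that
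$\limsup_{n}(F_{\Phi}+\Delta_{\fa})(\rho_{n})\leq(F_{\Phi}+Q_{\fa})(\rho)$.
\end{proof}

\end{document}
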